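\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Viterbo's inequality for trapezoids and quadrilaterals]{A short proof of
Viterbo's inequality for Lagrangian products in $\R^4$ with a trapezoid or
quadrilateral factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rudolf's theorem that Viterbo's inequality for the
EHZ-capacity holds for the Lagrangian product of a trapezoid with an arbitrary
planar convex body. After the usual passage from the capacity to a covering
property, the theorem follows by adding two instances of the trapezoidal rule for
one concave function, with no case distinction. Three instances give the extension
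to all convex quadrilaterals, which is due to Balitskiy, Mitrofanov, and
Polyanskii. We also recover the classification of the equality cases for trapezoids.
\end{abstract}

\maketitle

\section{Introduction and main results}

In \cite{Vit}, Viterbo conjectured that every convex body $C\subset\R^{2n}$ and
every normalized symplectic capacity $c$ satisfy
\[
\vol(C)\geq \frac{c(C)^n}{n!}.
\]

We begin with a short account of what is known. The inequality holds up to a factor
exponential in $n$ \cite{AMO}, and its validity for the products of centrally
symmetric bodies with their polars implies the symmetric Mahler conjecture
\cite{AKO}. In general it is false: Haim-Kislev and Ostrover \cite{HKO} found a
Lagrangian product of two regular pentagons which violates it. On the positive
side, Balitskiy \cite{Bal} proved it for the Ekeland--Hofer--Zehnder capacity of
Lagrangian products in which one factor is a simplex or a parallelotope. In $\R^4$,
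Rudolf \cite{Rud} extended this to trapezoids, and Balitskiy, Mitrofanov, and
Polyanskii \cite{BMP} extended it further to all convex quadrilaterals and to
affinely regular hexagons.

Our setting is the following. A convex body is a compact convex set with nonempty
interior. For convex bodies $Q\subset\R^2(x)$ and $T\subset\R^2(y)$, the capacity
$c_{EHZ}(Q\times T)$ is the least action of a generalized closed characteristic on
$\partial(Q\times T)$, and Viterbo's inequality reads
\begin{equation}\label{eq:viterbo}
\vol(Q)\vol(T)\geq \frac{c_{EHZ}(Q\times T)^2}{2}.
\end{equation}
As in \cite{Rud}, both triangles and parallelograms count as trapezoids. Our main
purpose is a short proof of the main theorem of that paper.

\begin{theorem}[{\cite[Theorem 1.1]{Rud}}]\label{thm:trapezoid}
Inequality \eqref{eq:viterbo} holds whenever $Q\subset\R^2$ is a trapezoid and
$T\subset\R^2$ is a convex body.
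\end{theorem}

The proof in \cite{Rud} treats triangles, parallelograms, and the remaining
trapezoids separately, each time by determining Minkowski billiard trajectories. In
the last case it arrives at the problem of covering two triangles and a segment,
which it solves by going through the possible orders of three parallel lines.

We keep these three test figures. The two area bounds that we use are also
essentially those found in \cite{Rud} for one of the orders, called $ldr$ there.
Our observation is that they come from one concave function, the width of the set
of chords of a given length. In this form they are valid for all positions of the
figures and for all trapezoids, and a weighted sum of them is the theorem.

The same function handles general quadrilaterals.

\begin{theorem}[{\cite[Theorem 1.2]{BMP}}]\label{thm:quadrilateral}
Inequality \eqref{eq:viterbo} holds whenever $Q\subset\R^2$ is a convex
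quadrilateral and $T\subset\R^2$ is a convex body.
\end{theorem}

Here the test figures are four triangles. They appear in \cite{Rud}, where the
resulting covering problem is left as a conjecture, and they are the $Q$-normal
triangles of \cite{BMP}, where it is solved. Their positions involve eight real
parameters. We bound the area of a cover by three affine functions of only two
combinations of these parameters, and one of the three bounds always suffices.
Only the opening sections of \cite{BMP}, with the statements and the reduction to
triangles, were available to us. We therefore give no step-by-step comparison with
the area estimate of that paper, and we claim no priority for the individual
inequalities in Section~\ref{sec:quadrilateral}.

To state the last result, we fix a normal form. Every trapezoid is an affine image
of
\[
Q_\alpha=\conv\{0,\;e_1,\;(1-\alpha,1),\;e_2\}\quad\text{for some }\alpha\in[0,1],
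\]
where $1-\alpha$ is the ratio of the shorter parallel side to the longer one. We put
\[
a=(1,\alpha),\qquad \Delta_a=\conv\{0,e_1,a\}.
\]

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{Rud}}]\label{thm:equality}
Equality holds in \eqref{eq:viterbo} for $Q_\alpha\times T$ if and only if, up to
translation and positive scaling, $T$ is one of the following bodies:
\begin{itemize}
\item[(i)] for $\alpha=1$, a body $H_m=\conv\big(\Delta_a\cup(2m-\Delta_a)\big)$,
where $m$ lies in the triangle spanned by the midpoints of the sides of $\Delta_a$;
\item[(ii)] for $\alpha=0$, the convex hull of a horizontal and a vertical unit
segment which have a common point;
\item[(iii)] for $0<\alpha<1$, the parallelogram
\[
P_\alpha=\big\{y:\ |(1-\alpha)y_1+y_2|\leq\tfrac12,\ |y_2-y_1|\leq\tfrac12\big\}.
\]
\end{itemize}
\end{theorem}

The further results of \cite{Rud}, on symplectomorphisms to the ball and on the
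Zoll property, are neither used nor reproved here.

Section~\ref{sec:preliminaries} contains the one result that we quote and the one
lemma that we need for the inequalities. Theorems~\ref{thm:trapezoid},
\ref{thm:quadrilateral}, and~\ref{thm:equality} are proved in
Sections~\ref{sec:trapezoid}, \ref{sec:quadrilateral}, and~\ref{sec:equality},
respectively.

\section{Preliminaries}\label{sec:preliminaries}

Let $K\subset\R^2$ be a convex body with support function
$h_K(z)=\max_{x\in K}\langle x,z\rangle$. A closed polygonal curve
$\gamma=(\gamma_1,\dots,\gamma_k)$, with indices taken modulo $k$, has the length
\[
\ell_K(\gamma)=\sum_{j=1}^k h_K(\gamma_{j+1}-\gamma_j),
\]
which does not change when $K$ is translated. Let $F(K)$ be the set of closed
polygonal curves with at most three vertices which have no translate in the
interior of $K$.

We quote the standard description of the capacity of a Lagrangian product. It goes
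back to \cite{AO} and \cite{ABKP} for smooth bodies, and it is the starting point
of both \cite{Rud} and \cite{BMP}.

\begin{theorem}[{\cite[Theorem 1.1]{RudBil}}]\label{thm:capacity}
For all convex bodies $Q,T\subset\R^2$,
\[
c_{EHZ}(Q\times T)=\min_{\gamma\in F(T)}\ell_Q(\gamma)
=\min_{\gamma\in F(Q)}\ell_T(\gamma).
\]
\end{theorem}

Inequality \eqref{eq:viterbo} is invariant under translations, under scaling of
$T$, and under the symplectic maps $\varphi\times(\varphi^\top)^{-1}$ with
$\varphi\in GL_2(\R)$. So we may replace $Q$ by any affine image and assume that
$c_{EHZ}(Q\times T)=1$. Under this normalization:
\begin{equation}\label{eq:cover}
\begin{minipage}{0.8\textwidth}
$T$ contains a translate of every closed polygonal curve $\gamma$ with at most
three vertices and $\ell_Q(\gamma)=1$.
\end{minipage}
\end{equation}
Indeed, by Theorem~\ref{thm:capacity} it contains a translate of $r\gamma$ for
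every $r\in(0,1)$, and it is compact.

Now suppose that $T$ contains a translate of the segment $[0,n]$, where $n\neq0$.
For $t\in[0,1]$ we define
\[
T_t=\{y:[y,y+tn]\subset T\},\qquad w_n(t)=\max_{y,y'\in T_t}\det(n,y-y')\geq 0.
\]
For instance, $w_{e_1}(t)$ is the largest difference in height between two
horizontal segments of length $t$ in $T$. Likewise, $w_{e_2}(t)$ is the largest
horizontal distance between two vertical segments of length $t$ in $T$. The next
lemma combines two classical facts about this function.

\begin{lemma}\label{lem:chords}
For every $\lambda\in[0,1]$,
\[
2\vol(T)\geq \lambda\, w_n(0)+w_n(\lambda)+(1-\lambda)\,w_n(1).
\]
\end{lemma}

\begin{proof}
After a linear map of determinant $1$, we have $n=e_1$. Then $w_n(t)$ is the length
of the interval of heights at which the horizontal chord of $T$ has length at least
$t$. Fubini's theorem gives $\vol(T)\geq\int_0^1w_n(t)\,dt$. Since $T$ is convex,
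\[
(1-\theta)T_t+\theta T_{t'}\subset T_{(1-\theta)t+\theta t'}
\quad\text{for }\theta\in[0,1],
\]
so $w_n$ is concave. Its integral is therefore at least the value
\[
\lambda\,\frac{w_n(0)+w_n(\lambda)}{2}+(1-\lambda)\,\frac{w_n(\lambda)+w_n(1)}{2}
\]
given by the trapezoidal rule.
\end{proof}

\section{The trapezoid-case}\label{sec:trapezoid}

\begin{proof}[Proof of Theorem~\ref{thm:trapezoid}]
Let $Q=Q_\alpha$ and $c_{EHZ}(Q\times T)=1$. We have
\[
h_Q(-e_1)=h_Q(-e_2)=0,\qquad h_Q(e_2)=h_Q(a)=1.
\]
So the closed curves $(0,e_2)$, $(0,a,e_1)$, and $(0,-e_1,-a)$ have $\ell_Q$-length
$1$ (for $\alpha=0$, omit the repeated vertex). By \eqref{eq:cover} and convexity,
$T$ contains
\[
v+[0,e_2],\qquad u+\Delta_a,\qquad u'-\Delta_a
\]
for some $v,u,u'\in\R^2$. Put $w=w_{e_2}$ and $\delta=u_1'-u_1$. The points $u,u'$
lie in $T$, and the two triangles have vertical sides of length $\alpha$ at the
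abscissae $u_1+1$ and $u_1'-1$. Hence
\begin{equation}\label{eq:widths}
w(0)\geq\delta,\qquad w(\alpha)\geq 2-\delta.
\end{equation}
Lemma~\ref{lem:chords}, with $\lambda=0$ and with $\lambda=\alpha$, now gives
\begin{equation}\label{eq:two}
2\vol(T)\geq\delta,\qquad 2\vol(T)\geq 2-(1-\alpha)\delta.
\end{equation}
Adding $1-\alpha$ times the first inequality to the second, we obtain
$(2-\alpha)\vol(T)\geq1$. Since $2\vol(Q)=2-\alpha$, this is \eqref{eq:viterbo}.
\end{proof}

\section{The convex-quadrilateral-case}\label{sec:quadrilateral}

\begin{proof}[Proof of Theorem~\ref{thm:quadrilateral}]
Choose three vertices of $Q$ which span a triangle of largest area. They are
consecutive, and we map them affinely to $e_1,0,e_2$ in this order. The fourth
vertex $(p,q)$ satisfies $p,q\leq1$ by maximality, and $p,q>0$ and $s:=p+q>1$ by
convexity. Define $\alpha,\beta\in[0,1)$ by
\begin{equation}\label{eq:vertex}
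p+\alpha q=1,\qquad \beta p+q=1.
\end{equation}
With $a=(1,\alpha)$ and $b=(\beta,1)$, we then have
\[
Q=\{x:\ x_1,x_2\geq0,\ \langle a,x\rangle\leq1,\ \langle b,x\rangle\leq1\},
\qquad 2\vol(Q)=s.
\]
We assume $c_{EHZ}(Q\times T)=1$ and have to show that $s\vol(T)\geq1$.

Let $\Delta_b=\conv\{0,e_2,b\}$. Since $h_Q(-e_1)=h_Q(-e_2)=0$ and
$h_Q(a)=h_Q(b)=1$, it follows from \eqref{eq:cover}, as in
Section~\ref{sec:trapezoid}, that $T$ contains
\[
u+\Delta_a,\qquad u'-\Delta_a,\qquad v+\Delta_b,\qquad v'-\Delta_b
\]
for some $u,u',v,v'\in\R^2$. Put
\[
U=u'-u,\qquad V=v'-v,\qquad X=\frac{U_1-V_1}{2},\qquad Y=\frac{V_2-U_2}{2}.
\]

The points $v,v'$, the horizontal sides of the translates of $\pm\Delta_b$, and the
horizontal sides of the translates of $\pm\Delta_a$ show, in turn, that
\[
w_{e_1}(0)\geq V_2,\qquad w_{e_1}(\beta)\geq2-V_2,\qquad w_{e_1}(1)\geq U_2.
\]
Lemma~\ref{lem:chords} with $\lambda=\beta$ gives the first of the inequalities
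\begin{equation}\label{eq:axes}
\vol(T)\geq1-(1-\beta)Y,\qquad \vol(T)\geq1-(1-\alpha)X,
\end{equation}
and the second follows by interchanging the coordinates.

Next, the points $v,v'$ and the sides $[u,u+a]$, $[u'-a,u']$ show that
$w_a(0)\geq\det(a,V)$ and $w_a(1)\geq-\det(a,U)$. Lemma~\ref{lem:chords} with
$\lambda=0$ gives
\begin{equation}\label{eq:slanted}
\vol(T)\geq\tfrac12\det(a,V-U)=Y+\alpha X.
\end{equation}

If $sY\leq p$, then \eqref{eq:axes} and \eqref{eq:vertex} yield
$s\vol(T)\geq s-(1-\beta)p=1$. If $sX\leq q$, they yield
$s\vol(T)\geq s-(1-\alpha)q=1$. Otherwise, \eqref{eq:slanted} yields
$s\vol(T)\geq p+\alpha q=1$.
\end{proof}

\section{The equality cases}\label{sec:equality}

To verify equality we need lower bounds for the capacity.

\begin{lemma}\label{lem:lower}
\begin{itemize}
\item[(a)] Let the convex body $K$ contain translates of $[0,d_1]$ and $[0,d_2]$,
where $d_1,d_2$ are linearly independent, and let
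$P=\{y:|\langle d_i,y\rangle|\leq\frac12,\ i=1,2\}$. Then
$c_{EHZ}(K\times P)=c_{EHZ}(P\times K)\geq1$.
\item[(b)] Let $a=(1,1)$, and let the convex body $T$ contain translates of
$\Delta_a$ and $-\Delta_a$. Then $c_{EHZ}(Q_1\times T)\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\gamma\in F(P)$, then the range of $\langle d_i,\cdot\rangle$ on $\gamma$
has length at least $1$ for some $i$. Translating $K$ so that it contains
$[0,d_i]$, we get
\[
\ell_K(\gamma)\geq\sum_j\max\{0,\langle d_i,\gamma_{j+1}-\gamma_j\rangle\}\geq1.
\]
Now apply Theorem~\ref{thm:capacity}.

(b) The triangle $Q_1$ has the outer normals $n_1=-e_1$, $n_2=-e_2$, $n_3=a$, and
every $\gamma\in F(Q_1)$ satisfies $\sum_i\max_j\langle n_i,\gamma_j\rangle\geq1$.
Assign each $n_i$ to one vertex at which its maximum is attained, and let $N_j$ be
the sum of the normals assigned to $\gamma_j$. Joined in any order, the three
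vectors $-n_i$ bound a translate of $\Delta_a$ or of $-\Delta_a$. Hence there are
$y_j\in T$ with $y_{j-1}-y_j=N_j$ for all $j$, and
\[
\ell_T(\gamma)\geq\sum_j\langle\gamma_{j+1}-\gamma_j,y_j\rangle
=\sum_j\langle\gamma_j,N_j\rangle\geq1.
\]
Again, Theorem~\ref{thm:capacity} applies.
\end{proof}

Taking for $d_1,d_2$ the diagonals of a convex quadrilateral $Q$, we have
$\vol(P)=1/|\det(d_1,d_2)|=1/(2\vol(Q))$. So part (a) shows that
Theorem~\ref{thm:quadrilateral} is sharp for every $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
We first show that each listed body has area $1/(2-\alpha)$. This is immediate in
(ii) and (iii). In (i), let $t_1,t_2,t_3$ be the vertices of $\Delta_a$. The
condition on $m$ says that its barycentric coordinates $\mu_1,\mu_2,\mu_3$ lie in
$[0,\frac12]$. For $\{i,j,k\}=\{1,2,3\}$, the point $2m-t_i$ has the barycentric
coordinates $2\mu_i-1\leq0$ and $2\mu_j,2\mu_k\in[0,1]$. Attach to each side
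$[t_j,t_k]$ of $\Delta_a$ the triangle with apex $2m-t_i$, whose area is
$(1-2\mu_i)\vol(\Delta_a)$. The resulting polygon is supported at each $t_i$ by the
parallel to $[t_j,t_k]$. It is therefore convex and equal to $H_m$, and
$\vol(H_m)=2\vol(\Delta_a)=1$.

Thus each listed body satisfies $\vol(Q_\alpha\times T)=\frac12$. It also satisfies
$c_{EHZ}(Q_\alpha\times T)\geq1$ by Lemma~\ref{lem:lower}. Here we use part (b) for
(i), part (a) with $K=T$ and $d_i=e_i$ for (ii), and part (a) with $K=Q_\alpha$ and
its diagonals for (iii). By Theorem~\ref{thm:trapezoid}, the capacity is $1$ and
equality holds.

Conversely, let $Q_\alpha\times T$ be an equality case, scaled to have capacity
$1$, so that $\vol(T)=1/(2-\alpha)$. We use the notation of
Section~\ref{sec:trapezoid}. The second inequality in \eqref{eq:two} must be an
equality. For $\alpha>0$, this forces both inequalities in \eqref{eq:widths} to be
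equalities.

\underline{Case $\alpha=1$}: Translate $T$ so that $u=0$, and write $u'=2m$. We
have $\delta=w(0)\geq1$ and $2-\delta=w(1)\geq0$. So the barycentric coordinate
$1-\delta/2$ of $m$ at the vertex $0$ of $\Delta_a$ lies in $[0,\frac12]$. This
argument used only that $T$ has area $2\vol(\Delta_a)$ and contains $\Delta_a$ and
$2m-\Delta_a$. By affine symmetry it applies to the other two vertices as well.
Hence $m$ is as in (i), and the inclusion $H_m\subset T$ is an equality because the
areas agree.

\underline{Case $\alpha=0$}: The body $T$ contains a horizontal and a vertical unit
segment. By Lemma~\ref{lem:chords} with $\lambda=0$, its horizontal and vertical
widths are at most $2\vol(T)=1$. So each segment meets the line through the other,
which means that the segments intersect. Their convex hull has area $\frac12$ and
therefore equals $T$.

\underline{Case $0<\alpha<1$}: Now the first inequality in \eqref{eq:two} is an
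equality too, so $w(0)=\delta=2\vol(T)>1$. In particular, $u$ is a leftmost and
$u'$ a rightmost point of $T$. The two triangles with base $I=v+[0,e_2]$ and apexes
$u$ and $u'$ have total area $\delta/2$, so their union is $T$.

Since $w(\alpha)=2-\delta$, the side $[u+e_1,u+a]$ is a rightmost vertical segment
of length $\alpha$ in $T$. It lies strictly to the left of $u'$, because
$\delta>1$. So the triangle with apex $u'$ is nondegenerate, and this side is its
chord $\alpha I+(1-\alpha)u'$. In the same way,
$[u'-a,u'-e_1]=\alpha I+(1-\alpha)u$. Comparing lower endpoints, we find
\[
u+e_1=\alpha v+(1-\alpha)u',\qquad u'-a=\alpha v+(1-\alpha)u.
\]
Subtracting gives $u'-u=(e_1+a)/(2-\alpha)$, and then either equation determines
$v-u$. Hence $T$ is unique up to translation. Since $Q_\alpha\times P_\alpha$ is an
equality case of capacity $1$, the body $T$ is a translate of $P_\alpha$.
\end{proof}

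\end{document}
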